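\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bU}{{\mathbf U}}
\newcommand{\tU}{{\widetilde{\mathbf U}}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tC}{\widetilde{C}}
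\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\tcfm}{\textbf{t.c.f.m.}}
\newcommand{\cfm}{\textbf{c.f.m.}}
\newcommand{\dcfm}{\textbf{d.c.f.m.}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\begin{document}

\title[The two-component model theorem]{A short proof of the two-component
model theorem for Schur multipliers on the Drury-Arveson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball and Bolotnikov showed that every Agler decomposition of a contractive
multiplier of the Drury-Arveson space carries a two-component canonical
functional model, and that these models are, up to unitary equivalence, all
the weakly unitary closely connected realizations of the multiplier. We give
a short self-contained proof. It rests on a pair of linear equations, one for
the colligation and one for its adjoint, and needs neither the norm
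computations nor the analysis of defect spaces in the original argument.
\end{abstract}

\subjclass{47A48, 47A13, 46E22}
\keywords{Schur multiplier, Agler decomposition, weakly unitary realization,
Gleason problem}

\maketitle

\section{Introduction}\label{S:intro}

Throughout, $\cU$ and $\cY$ are Hilbert spaces, and $\cL(\cU,\cY)$ consists of
the bounded operators from the first to the second. A holomorphic function $S$
on the unit disk whose values are contractions in $\cL(\cU,\cY)$ can be written
as $D+zC(I-zA)^{-1}B$, where the matrix $\sbm{A&B\\C&D}$ may be taken
coisometric, isometric or unitary. In each case the work of de Branges, Rovnyak
and Shulman \cite{dBR,dBS} singles out one such matrix, acting on a reproducing
kernel Hilbert space built from $S$. Every realization of the same type that
is suitably minimal is unitarily equivalent to it. In the unitary case the
functions in the model space have two components.

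\smallskip

Ball and Bolotnikov \cite{BB} carried this theory over to the unit ball
$\B^d$ of ${\mathbb C}^d$. The Schur class is then replaced by the class
$\cS_d(\cU,\cY)$ of contractive multipliers of the Drury-Arveson space, that
is, of functions $S\colon\B^d\to\cL(\cU,\cY)$ for which the kernel
$$
K_S(z,\zeta)=\frac{I-S(z)S(\zeta)^*}{1-\langle z,\zeta\rangle}
$$
is positive. Our purpose is to give a short proof of their main result
\cite[Theorem 4.11]{BB}, which appears below as Theorem \ref{T:main}. We first
set up its vocabulary.

A {\em colligation} with state space $\cX$ is an operator
$$
\bU=\begin{bmatrix}A&B\\C&D\end{bmatrix}\colon
\begin{bmatrix}\cX\\ \cU\end{bmatrix}\to
\begin{bmatrix}\cX^d\\ \cY\end{bmatrix}.
$$
Let $\cI_j\colon\cX\to\cX^d$ be the inclusion of the $j$-th summand. For an
operator $T$ with values in $\cX^d$ we put $T_j=\cI_j^*T$. Whatever the state
space, $Z(z)$ stands for the row
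$\begin{bmatrix}z_1I_\cX&\cdots&z_dI_\cX\end{bmatrix}$, so that $Z(0)=0$ and
$\|Z(z)\|<1$ on $\B^d$. For a contractive $\bU$ we may therefore define on
$\B^d$ the functions
\begin{gather}
F_\bU(z)=(I-A^*Z(z)^*)^{-1}C^*,\qquad G_\bU(z)=(I-AZ(z))^{-1}B,\label{FG}\\
H_\bU(z)=\begin{bmatrix}F_\bU(z)&G_{\bU,1}(z)&\cdots&G_{\bU,d}(z)\end{bmatrix}
\colon\ \cY\oplus\cU^d\to\cX,\notag
\end{gather}
and the {\em characteristic function} $S_\bU(z)=D+C(I-Z(z)A)^{-1}Z(z)B$. We
call $\bU$ a {\em realization} of $S_\bU$. Since $(I-ZA)^{-1}Z=Z(I-AZ)^{-1}$,
\begin{equation}\label{SU}
S_\bU(z)=D+F_\bU(z)^*Z(z)B=D+CZ(z)G_\bU(z).
\end{equation}
If $L$ is an operator-valued function on $\B^d$, then $\bigvee\Ran L$ denotes
the closed linear span of the ranges of all the operators $L(z)$.

\begin{definition}[{\cite[Definitions 1.4 and 1.5]{BB}}]\label{D:weak}
A contractive colligation $\bU$ is
\begin{enumerate}
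\item {\em closely connected} if $\bigvee\Ran H_\bU=\cX$, {\em observable} if
$\bigvee\Ran F_\bU=\cX$, and {\em controllable} if
$\bigvee\Ran\begin{bmatrix}G_{\bU,1}&\cdots&G_{\bU,d}\end{bmatrix}=\cX$;
\item {\em weakly isometric} if $\bU$ is isometric on
$(\bigvee\Ran ZG_\bU)\oplus\cU$, {\em weakly coisometric} if $\bU^*$ is
isometric on $(\bigvee\Ran Z^*F_\bU)\oplus\cY$, and {\em weakly unitary} if
both conditions hold;
\item {\em unitarily equivalent} to a colligation $\tU$ with state space
$\widetilde\cX$ if, for some unitary $W\colon\widetilde\cX\to\cX$,
\begin{equation}\label{equiv}
\bU=\begin{bmatrix}\bigoplus_1^d W&0\\0&I\end{bmatrix}\tU
\begin{bmatrix}W^*&0\\0&I\end{bmatrix}.
\end{equation}
\end{enumerate}
\end{definition}

Because $Z(z)(\bigoplus_1^d W)=WZ(z)$, relation \eqref{equiv} implies
\begin{equation}\label{transport}
H_\bU(z)=WH_\tU(z)\quad\text{and}\quad S_\bU(z)=S_\tU(z).
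\end{equation}

Weakly coisometric models on the ball go back to \cite{BBF,BB10}.
Two-component models on the polydisk and on other domains are studied in
\cite{BBpoly,BBdom}. The basic tool is the lurking isometry of Agler
\cite{Ag}, whose two-sided form is found in \cite{BT} and, in one variable,
in \cite{ADRS}. The later work closest to ours is \cite[Section 7]{BKSV},
where the unitary realizations compatible with a given decomposition on the
polydisk are parametrized by extending such an isometry in a functional model.

\smallskip

The longest part of the proof in \cite{BB} shows that the models are the
adjoints of certain contractive extensions of a lurking isometry. This takes
one norm computation for each implication, together with a description of the
defect spaces \cite[Propositions 4.5, 4.6 and Lemmas 4.9, 4.10]{BB}. Further
calculations show that a weakly unitary colligation produces an Agler
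decomposition, and that its transplant to the model space solves two Gleason
problems.

We keep the isometry of \cite[Lemma 4.2]{BB}, but bypass the extension problem.
The isometry sends a block row $\begin{bmatrix}P_1&P_2\end{bmatrix}$ to a block
row $\begin{bmatrix}Q_1&Q_2\end{bmatrix}$, and we impose on a colligation only
the two equations
$$
\bU^*Q_1=P_1,\qquad \bU P_2=Q_2.
$$
Every contractive colligation satisfies them when the $P_i$ and $Q_i$ are built
from its own functions \eqref{FG}. When they are built from the reproducing
kernel, the equations are equivalent to the definition of a model, and a
partial isometry solves both at once. All three parts of the theorem follow
from this. Apart from the existence of the Hilbert space attached to a positive
kernel, the proof quotes nothing.

\smallskip

Section \ref{S:Agler} treats the two equations, and Section \ref{S:unit} proves
the theorem. In Section \ref{S:one} we obtain the two one-component theorems by
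deleting a column. Statements from \cite{BB} are numbered as in the arXiv
version.

\section{Colligations and Agler decompositions}\label{S:Agler}

We begin with the standard lurking isometry lemma, recording also the action of
the adjoint.

\begin{lemma}\label{L:lurk}
Let $L\colon\B^d\to\cL(\cE,\cX_1)$ and $R\colon\B^d\to\cL(\cE,\cX_2)$ satisfy
$L(z)^*L(\zeta)=R(z)^*R(\zeta)$ for all $z,\zeta$. Then there is a partial
isometry $V\colon\cX_1\to\cX_2$ with initial space $\bigvee\Ran L$ and final
space $\bigvee\Ran R$ such that $VL(z)=R(z)$ and $V^*R(z)=L(z)$ for all $z$.
\end{lemma}

\begin{proof}
The finite sums $\sum_k L(z^{(k)})e_k$ and $\sum_k R(z^{(k)})e_k$ have equal
norms. Let $V$ send the first to the second, extend it by continuity, and put
$V=0$ on $(\bigvee\Ran L)^\perp$. Then $V^*R(z)=V^*VL(z)=L(z)$.
\end{proof}

\begin{definition}\label{D:Agler}
An {\em Agler decomposition} for $S\colon\B^d\to\cL(\cU,\cY)$ is a positive
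kernel
$$
\bK(z,\zeta)=\begin{bmatrix}K(z,\zeta)&\Psi(z,\zeta)\\
\Psi(\zeta,z)^*&\Phi(z,\zeta)\end{bmatrix},\qquad
\Psi=\begin{bmatrix}\Psi_1&\cdots&\Psi_d\end{bmatrix},\quad
\Phi=[\Phi_{ij}]_{i,j=1}^d,
$$
whose values act on $\cY\oplus\cU^d$, such that for all $z,\zeta\in\B^d$
\begin{align}
I-S(z)S(\zeta)^*&=(1-\langle z,\zeta\rangle)K(z,\zeta),\label{A1}\\
S(z)-S(\zeta)&=\sum_{j=1}^d(z_j-\zeta_j)\Psi_j(z,\zeta),\label{A2}\\
I-S(z)^*S(\zeta)&=\sum_{j=1}^d\Phi_{jj}(z,\zeta)
-\sum_{i,j=1}^d\overline z_i\zeta_j\Phi_{ij}(z,\zeta).\label{A3}
\end{align}
\end{definition}

These are the block entries of the identity in \cite[Theorem 4.1]{BB}. The
first one says that $K=K_S$.

Now let $S$, $F$ and $G$ be arbitrary functions on $\B^d$ with values in
$\cL(\cU,\cY)$, $\cL(\cY,\cX)$ and $\cL(\cU,\cX^d)$ respectively. Put
$H=\begin{bmatrix}F&G_1&\cdots&G_d\end{bmatrix}$ and
\begin{equation}\label{PQ}
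P=\begin{bmatrix}P_1&P_2\end{bmatrix}=\begin{bmatrix}F&ZG\\S^*&I\end{bmatrix},
\qquad
Q=\begin{bmatrix}Q_1&Q_2\end{bmatrix}=\begin{bmatrix}Z^*F&G\\I&S\end{bmatrix},
\end{equation}
where adjoints are taken pointwise and the subscripts on $P$ and $Q$ label
block columns. Thus $P(z)$ and $Q(z)$ map $\cY\oplus\cU$ into $\cX\oplus\cU$ and
$\cX^d\oplus\cY$ respectively. Multiplying out gives
\begin{align*}
P_1(z)^*P_1(\zeta)-Q_1(z)^*Q_1(\zeta)
&=(1-\langle z,\zeta\rangle)F(z)^*F(\zeta)-I+S(z)S(\zeta)^*,\\
P_1(z)^*P_2(\zeta)-Q_1(z)^*Q_2(\zeta)
&=S(z)-S(\zeta)-F(z)^*(Z(z)-Z(\zeta))G(\zeta),\\
P_2(z)^*P_2(\zeta)-Q_2(z)^*Q_2(\zeta)
&=I-S(z)^*S(\zeta)-G(z)^*(I-Z(z)^*Z(\zeta))G(\zeta).
\end{align*}
The positive kernel $H(z)^*H(\zeta)$ has the blocks $K=F(z)^*F(\zeta)$,
$\Psi_j=F(z)^*G_j(\zeta)$ and $\Phi_{ij}=G_i(z)^*G_j(\zeta)$. For this kernel,
therefore, \eqref{A1}, \eqref{A2} and \eqref{A3} express the vanishing of the
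first, second and third of these differences. In particular, {\em
$H(z)^*H(\zeta)$ is an Agler decomposition for $S$ if and only if}
\begin{equation}\label{Gram}
P(z)^*P(\zeta)=Q(z)^*Q(\zeta)\qquad(z,\zeta\in\B^d).
\end{equation}

\begin{proposition}\label{P:coll}
Let $\bU$ be a contractive colligation with state space $\cX$, and put
$\bK_\bU(z,\zeta)=H_\bU(z)^*H_\bU(\zeta)$.
\begin{enumerate}
\item For $P$ and $Q$ as in \eqref{PQ},
\begin{align*}
\bU^*Q_1=P_1&\iff F=F_\bU\ \text{ and }\ S=S_\bU,\\
\bU P_2=Q_2&\iff G=G_\bU\ \text{ and }\ S=S_\bU.
\end{align*}
\item The pair $\bK_\bU$, $S_\bU$ always satisfies \eqref{A2}. It satisfies
\eqref{A1} if and only if $\bU$ is weakly coisometric, and \eqref{A3} if and
only if $\bU$ is weakly isometric. Hence $\bK_\bU$ is an Agler decomposition
for $S_\bU$ exactly when $\bU$ is weakly unitary.
\end{enumerate}
\end{proposition}

\begin{proof}
The top rows of the two equations in (1) are
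\begin{equation}\label{top}
F=C^*+A^*Z^*F\qquad\text{and}\qquad G=B+AZG,
\end{equation}
and their unique solutions are $F_\bU$ and $G_\bU$. The bottom rows are
$S^*=D^*+B^*Z^*F$ and $S=D+CZG$. By \eqref{SU}, each of them then says that
$S=S_\bU$.

For (2), build $P$ and $Q$ from $S_\bU$, $F_\bU$ and $G_\bU$, so that both
equations in (1) hold. Then
$$
Q_1(z)^*Q_2(\zeta)=Q_1(z)^*\bU P_2(\zeta)=P_1(z)^*P_2(\zeta),
$$
which is \eqref{A2}. Next, \eqref{A3} reads
$P_2(z)^*P_2(\zeta)=P_2(z)^*\bU^*\bU P_2(\zeta)$ for all $z,\zeta$, and this
means that $\bU$ is isometric on $\bigvee\Ran P_2$. Since $P_2(0)=\sbm{0\\I}$,
that subspace is $(\bigvee\Ran ZG_\bU)\oplus\cU$. In the same way, \eqref{A1}
means that $\bU^*$ is isometric on
$\bigvee\Ran Q_1=(\bigvee\Ran Z^*F_\bU)\oplus\cY$.
\end{proof}

\section{Weakly unitary realizations}\label{S:unit}

Fix an Agler decomposition $\bK$ for $S\in\cS_d(\cU,\cY)$, and let $\cH(\bK)$ be
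its reproducing kernel Hilbert space. An element $f\in\cH(\bK)$ has a
$\cY$-valued component $f_+$ and $\cU$-valued components
$f_{-,1},\dots,f_{-,d}$. For $g=\bigoplus_{i=1}^d g_i\in\cH(\bK)^d$ we write
$\widetilde{\mathbf s}g=\sum_{i=1}^d(g_i)_{-,i}$.

\begin{definition}[{\cite[Definition 4.3]{BB}}]\label{D:tcfm}
A contractive colligation $\bU$ with state space $\cH(\bK)$ is a {\em
two-component canonical functional-model} (\tcfm) colligation associated with
$\bK$ if $D=S(0)$ and, for all $f\in\cH(\bK)$, $g\in\cH(\bK)^d$ and $z\in\B^d$,
\begin{align}
f_+(z)-f_+(0)&=\sum_{k=1}^d z_k(A_kf)_+(z),& Cf&=f_+(0),\label{G1}\\
(\widetilde{\mathbf s}g)(z)-(\widetilde{\mathbf s}g)(0)
&=\sum_{k=1}^d\overline z_k(A^*g)_{-,k}(z),&
B^*g&=(\widetilde{\mathbf s}g)(0).\label{G2}
\end{align}
\end{definition}

The left-hand equations are the structured Gleason problem and its dual. From
now on we take $\cX=\cH(\bK)$ and define
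$H=\begin{bmatrix}F&G_1&\cdots&G_d\end{bmatrix}$ by
$$
H(\zeta)e=\bK(\cdot,\zeta)e\qquad(e\in\cY\oplus\cU^d).
$$
The functions $P$ and $Q$ are formed from $S$ and this $H$ as in \eqref{PQ}. By
the defining properties of $\cH(\bK)$,
\begin{equation}\label{RK}
H(z)^*f=f(z),\qquad H(z)^*H(\zeta)=\bK(z,\zeta),\qquad\bigvee\Ran H=\cH(\bK).
\end{equation}

The next statement turns Definition \ref{D:tcfm} into a condition that is easy
both to use and to verify. Its ``only if'' half is contained in
\cite[Propositions 4.4 and 4.8]{BB}. It corresponds to the familiar fact that
the output map of the one-variable observable model is the identity; compare
\cite[Section 2]{BKS}.

\begin{proposition}\label{P:model}
A contractive colligation $\bU$ with state space $\cH(\bK)$ is a \tcfm\
colligation associated with $\bK$ if and only if $H_\bU=H$ and $S_\bU=S$.
\end{proposition}

\begin{proof}
By \eqref{RK}, $f_+(z)=F(z)^*f$ and $f_{-,k}(z)=G_k(z)^*f$, whence
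$(\widetilde{\mathbf s}g)(z)=G(z)^*g$. So \eqref{G1} and \eqref{G2} read
\begin{align*}
F(z)^*-F(0)^*&=F(z)^*Z(z)A,& C&=F(0)^*,\\
G(z)^*-G(0)^*&=G(z)^*Z(z)^*A^*,& B^*&=G(0)^*.
\end{align*}
Since $Z(0)=0$, taking adjoints shows that these conditions are equivalent to
\eqref{top}, that is, to $H=H_\bU$. When they hold, \eqref{A2} at $\zeta=0$ and
\eqref{SU} give
$$
S(z)-S(0)=F(z)^*Z(z)G(0)=F_\bU(z)^*Z(z)B=S_\bU(z)-D.
$$
Thus the remaining condition $D=S(0)$ is equivalent to $S_\bU=S$.
\end{proof}

We can now prove the theorem of Ball and Bolotnikov.

\begin{theorem}\label{T:main}
Let $S\in\cS_d(\cU,\cY)$.
\begin{enumerate}
\item With every Agler decomposition $\bK$ for $S$ there is associated at least
one \tcfm\ colligation.
\item Each such colligation is weakly unitary and closely connected, and its
characteristic function is $S$.
\item Let $\tU=\sbm{\tA&\tB\\ \tC&D}$ be any weakly unitary closely connected
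realization of $S$. Then $\bK_\tU$, whose blocks are $K_S$ and
\begin{align*}
\Psi_k(z,\zeta)&=\tC(I-Z(z)\tA)^{-1}\cI_k^*(I-\tA Z(\zeta))^{-1}\tB,\\
\Phi_{ij}(z,\zeta)&=\tB^*(I-Z(z)^*\tA^*)^{-1}\cI_i\cI_j^*
(I-\tA Z(\zeta))^{-1}\tB,
\end{align*}
is an Agler decomposition for $S$, and $\tU$ is unitarily equivalent to a
\tcfm\ colligation associated with $\bK_\tU$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $H(z)^*H(\zeta)=\bK(z,\zeta)$ is an Agler decomposition, \eqref{Gram}
holds. Lemma \ref{L:lurk} gives a partial isometry
$\bU\colon\cH(\bK)\oplus\cU\to\cH(\bK)^d\oplus\cY$ with $\bU P=Q$ and
$\bU^*Q=P$. In particular $\bU^*Q_1=P_1$ and $\bU P_2=Q_2$, so $H_\bU=H$ and
$S_\bU=S$ by Proposition \ref{P:coll}(1). By Proposition \ref{P:model}, $\bU$
is a \tcfm\ colligation.

\smallskip

(2) Let $\bU$ be any \tcfm\ colligation associated with $\bK$. By Proposition
\ref{P:model}, $S_\bU=S$ and $H_\bU=H$. Hence \eqref{RK} shows that $\bU$ is
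closely connected and that $\bK_\bU=\bK$. As this kernel is an Agler
decomposition for $S_\bU$, Proposition \ref{P:coll}(2) shows that $\bU$ is
weakly unitary.

\smallskip

(3) By Proposition \ref{P:coll}(2), $\bK:=\bK_\tU$ is an Agler decomposition for
$S$, and \eqref{FG} gives the stated formulas for its blocks. With $H$ as in
\eqref{RK} we have $H_\tU(z)^*H_\tU(\zeta)=H(z)^*H(\zeta)$, so Lemma
\ref{L:lurk} provides a partial isometry $W$ with $WH_\tU=H$. Its initial space
is the whole state space of $\tU$, by close connectedness, and its final space
is $\cH(\bK)$. Thus $W$ is unitary. Define $\bU$ by \eqref{equiv}. Then $\bU$ is
contractive, and \eqref{transport} gives $H_\bU=H$ and $S_\bU=S$. By Proposition
\ref{P:model}, $\bU$ is a \tcfm\ colligation associated with $\bK$.
\end{proof}

\begin{remark}
In \cite[Theorem 4.11]{BB}, as here, the Agler decomposition in parts (1) and
(2) is given. One always exists: every $S\in\cS_d(\cU,\cY)$ is the
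characteristic function of a unitary colligation \cite{BTV}, and Proposition
\ref{P:coll}(2) applies to it. This fact was not used above.
\end{remark}

The description of all models \cite[Lemma 4.10]{BB}, on which the original
proof of existence depends, can now be recovered as a corollary. We add that
the model in part (3) of the theorem is unique.

\begin{corollary}\label{C:all}
Let $\cM=\bigvee\Ran P$ and $\cN=\bigvee\Ran Q$, and let $V\colon\cM\to\cN$ be
the unitary operator with $VP=Q$. The \tcfm\ colligations associated with $\bK$
are exactly the operators $V\oplus X$, where $X\colon\cM^\perp\to\cN^\perp$ is a
contraction. Two unitarily equivalent \tcfm\ colligations for $S$ have the same
kernel $\bK$ and are equal.
\end{corollary}

\begin{proof}
Each $V\oplus X$ is a contraction satisfying $\bU P=Q$ and $\bU^*Q=P$, so the
proof of part (1) applies to it. Conversely, a \tcfm\ colligation satisfies
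$\bU^*Q_1=P_1$ and $\bU P_2=Q_2$ by Propositions \ref{P:model} and
\ref{P:coll}(1). We use the classical fact that if $T$ is a contraction, $Tx=y$
and $\|x\|=\|y\|$, then $T^*y=x$; indeed,
$$
\|T^*y-x\|^2=\|T^*y\|^2-2\|y\|^2+\|x\|^2\le0.
$$
In view of \eqref{Gram}, it gives $\bU P_1=Q_1$ and $\bU^*Q_2=P_2$. Thus
$\bU|_\cM=V$ and $\bU^*\cN\subset\cM$, and the latter means that
$\bU\cM^\perp\subset\cN^\perp$.

Finally, let two \tcfm\ colligations be related by \eqref{equiv}. By
\eqref{transport}, $\bK_\bU=\bK_\tU$, so they are associated with the same
kernel. Then $H=H_\bU=WH_\tU=WH$, and $W=I$ by \eqref{RK}.
\end{proof}

\section{Weakly coisometric and weakly isometric realizations}\label{S:one}

The first columns in \eqref{PQ} do not involve $G$, and the second columns do
not involve $F$. Each pair of columns gives a model theory of its own.

Let $S\in\cS_d(\cU,\cY)$, take $\cX=\cH(K_S)$ and put
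$F(\zeta)y=K_S(\cdot,\zeta)y$. A {\em canonical functional-model} (\cfm)
colligation \cite[Definition 2.1]{BB} is a contractive colligation with this
state space such that $Cf=f(0)$, $D=S(0)$ and
$$
f(z)-f(0)=\sum_{j=1}^d z_j(A_jf)(z),\qquad
S(z)u-S(0)u=\sum_{j=1}^d z_j(B_ju)(z)
$$
for all $f\in\cH(K_S)$ and $u\in\cU$. Since $f(z)=F(z)^*f$, these conditions say
precisely that $\bU^*Q_1=P_1$.

Next let $\Phi$ be a positive kernel satisfying \eqref{A3}, take $\cX=\cH(\Phi)$
and let $G_j(\zeta)$ be the $j$-th block column of $\Phi(\cdot,\zeta)$. A {\em
dual canonical functional-model} (\dcfm) colligation associated with $\Phi$
\cite[Definition 3.2]{BB} is a contractive colligation with this state space
such that
$$
B=G(0),\quad D=S(0),\quad AZG=G-G(0),\quad CZG=S-S(0).
$$
These conditions say precisely that $\bU P_2=Q_2$. We thus recover the
existence and classification statements of \cite[Theorems 2.2 and 3.3]{BB}.

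\begin{theorem}
Let $S\in\cS_d(\cU,\cY)$.
\begin{enumerate}
\item There exist \cfm\ colligations for $S$. Up to unitary equivalence, they
are exactly the observable weakly coisometric realizations of $S$.
\item There exist \dcfm\ colligations associated with any $\Phi$ as above, and
they are controllable weakly isometric realizations of $S$. Every realization
$\tU$ with these two properties is unitarily equivalent to a \dcfm\ colligation
associated with the kernel
$\Phi_{ij}(z,\zeta)=G_{\tU,i}(z)^*G_{\tU,j}(\zeta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{P:coll}(1), a contractive $\bU$ is a \cfm\ colligation if
and only if $F_\bU=F$ and $S_\bU=S$, and a \dcfm\ colligation if and only if
$G_\bU=G$ and $S_\bU=S$. With these equivalences in place of Proposition
\ref{P:model}, the proof of Theorem \ref{T:main} applies again. For (1), replace
$P$, $Q$, $H$ by $P_1$, $Q_1$, $F$, and keep only \eqref{A1} of the three Agler
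identities. For (2), replace them by $P_2$, $Q_2$,
$\begin{bmatrix}G_1&\cdots&G_d\end{bmatrix}$, and keep only \eqref{A3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} J.~Agler, {\em On the representation of certain holomorphic
functions defined on a polydisc}, Oper. Theory Adv. Appl. {\bf 48},
Birkh\"auser, 1990, 47--66.

\bibitem{ADRS} D.~Alpay, A.~Dijksma, J.~Rovnyak and H.~de Snoo, {\em Schur
Functions, Operator Colligations, and Reproducing Kernel Pontryagin Spaces},
Oper. Theory Adv. Appl. {\bf 96}, Birkh\"auser, 1997.

\bibitem{BB10} J.~A.~Ball and V.~Bolotnikov, {\em Canonical de Branges-Rovnyak
model transfer-function realization for multivariable Schur-class functions},
CRM Proc. Lecture Notes {\bf 51}, Amer. Math. Soc., 2010.

\bibitem{BB} J.~A.~Ball and V.~Bolotnikov, {\em Canonical transfer-function
realization for Schur multipliers on the Drury-Arveson space and models for
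commuting row contractions}, arXiv:1103.1369 (2011).

\bibitem{BBpoly} J.~A.~Ball and V.~Bolotnikov, {\em Canonical transfer-function
realization for Schur-Agler-class functions of the polydisk}, Oper. Theory Adv.
Appl. {\bf 218}, Birkh\"auser, 2012.

\bibitem{BBdom} J.~A.~Ball and V.~Bolotnikov, {\em Canonical transfer-function
realization for Schur-Agler-class functions on domains with matrix polynomial
defining function in ${\mathbb C}^n$}, Oper. Theory Adv. Appl. {\bf 220},
Birkh\"auser, 2012.

\bibitem{BBF} J.~A.~Ball, V.~Bolotnikov and Q.~Fang, {\em Transfer-function
realization for multipliers of the Arveson space}, J. Math. Anal. Appl.
{\bf 333} (2007), 68--92.

\bibitem{BKSV} J.~A.~Ball, D.~S.~Kaliuzhnyi-Verbovetskyi, C.~Sadosky and
V.~Vinnikov, {\em Scattering systems with several evolutions and formal
reproducing kernel Hilbert spaces}, arXiv:1311.5011 (2013).

\bibitem{BKS} J.~A.~Ball, M.~Kurula and O.~J.~Staffans, {\em A conservative de
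Branges-Rovnyak functional model for operator Schur functions on
${\mathbb C}^+$}, arXiv:1703.04705 (2017).

\bibitem{BT} J.~A.~Ball and T.~T.~Trent, {\em Unitary colligations, reproducing
kernel Hilbert spaces, and Nevanlinna-Pick interpolation in several variables},
J. Funct. Anal. {\bf 157} (1998), 1--61.

\bibitem{BTV} J.~A.~Ball, T.~T.~Trent and V.~Vinnikov, {\em Interpolation and
commutant lifting for multipliers on reproducing kernel Hilbert spaces}, Oper.
Theory Adv. Appl. {\bf 122}, Birkh\"auser, 2001, 89--138.

\bibitem{dBR} L.~de Branges and J.~Rovnyak, {\em Canonical models in quantum
scattering theory}, in: Perturbation Theory and its Applications in Quantum
Mechanics, Wiley, 1966, 295--392.

\bibitem{dBS} L.~de Branges and L.~Shulman, {\em Perturbations of unitary
transformations}, J. Math. Anal. Appl. {\bf 23} (1968), 294--326.

\end{thebibliography}

\end{document}
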